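# The Disc Amplitude of the Dijkgraaf-Vafa Theory to All Orders: Tree Expansion and Radius of Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fundamental matter enters the glueball superpotential of the Dijkgraaf-Vafa theory through the disc amplitude of a matrix model. For the generic $n$-cut solution this amplitude has been given explicitly to order $S^3$ in the gluino condensates. We give every order as a finite sum over binary trees with explicit weights, and write out the order $S^4$. We then show that the $n$-cut series is dominated term by term by that of the symmetric 2-cut solution. This yields a convergence criterion whose constant, $1/(12\sqrt2\,\pi)$, is optimal for every $n\ge2$, and an error bound at every order. A converse estimate fixes the radius of convergence of any potential up to a factor $O(n^2)$. For two cuts we find the domain of convergence exactly.

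**Keywords:** Matrix Models, Supersymmetric Effective Theories, 1/N Expansion

## 1. Introduction

In the Dijkgraaf-Vafa (DV) theory the glueball superpotential of an ${\cal N}=1$ gauge theory with an adjoint multiplet is determined by the planar amplitude of a matrix model [1]. Fundamental multiplets of masses $m_I$ add the disc amplitude $F_1$ [2, 3, 4]. Both amplitudes are used as power series in the gluino condensates $S_i$, one for each critical point $\alpha_i$ of the potential $V$.

For one cut the disc amplitude was summed in [2]. For $n$ cuts it was found to order $S^2$ from diagrams [3]. Gómez-Reino [5] and Aoyama [6] reached order $S^3$, building on the analysis of the curve by Itoyama and Morozov [7]. Their algorithms can be continued, but need a further step of series inversion at each order. More is known about the planar amplitude. It has been expanded to high order for two cuts [8, 9], treated for general potentials in [10], and related to elliptic functions for two cuts in [8, 11]. Convergence has been analysed in detail for one cut [12]. For $n$ cuts the inverse function theorem gives convergence in some neighbourhood of $S=0$, but we know of no estimate of its size.

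Our aim is to obtain the $n$-cut disc amplitude to all orders and to find where the series represents it. For $n\ge2$ put

$$
\alpha_{ij}=\alpha_i-\alpha_j,\qquad \Delta_i=V''(\alpha_i),\qquad d_i=\min_{j\ne i}|\alpha_{ij}|,\qquad \frac1{\ell_i}=\sum_{j\ne i}\frac1{|\alpha_{ij}|},
$$

so that $\ell_i\le d_i\le(n-1)\ell_i$. The expansion turns out to be controlled by

$$
\theta=12\sqrt2\,\pi\,\max_i\ \max\Big\{\frac{|S_i|}{|\Delta_i|\ell_i^2},\ \frac1{|\Delta_i|\ell_i}\sum_{j\ne i}\frac{|S_j|}{|\alpha_{ij}|}\Big\}. \tag{1.1}
$$

We prove the following.

**(A)** The term of order $S^N$ is the finite sum (5.2) over binary trees with $N$ leaves. No inversion is involved.

**(B)** If $\theta\le1$ and $|m_I+\alpha_i|>\sqrt\theta\,\ell_i/2$ for all $I,i$, the series converges absolutely. If moreover $|m_I+\alpha_i|>\ell_i/2$, its truncation $F_1^{[L]}$ at order $S^L$ obeys

$$
\big|F_1-F_1^{[L]}\big|\le\frac{\theta^L}{L+1}\sum_{I,i}|S_i|\,\log\Big(1-\frac{\ell_i}{2|m_I+\alpha_i|}\Big)^{-1}. \tag{1.2}
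$$

**(C)** Let $R$ be the supremum of those $r$ for which the series converges absolutely at $|S_1|=\dots=|S_n|=r$ and large masses. For every potential with simple critical points,

$$
\frac1{12\sqrt2\,\pi}\,\min_i|\Delta_i|\ell_i^2\ \le\ R\ \le\ 16\,\min_i|\Delta_i|d_i^2. \tag{1.3}
$$

The constant on the left cannot be increased for any $n\ge2$.

**(D)** For $n=2$ the domain of absolute convergence is bounded by the explicit curve (4.5).

Three ingredients come from earlier work. Solving loop equations by sums over trees is familiar from [13]. Proving convergence by majorizing them is a method used in [14]. The sign pattern of the 2-cut series was observed diagrammatically in [8], §2.4. The key new step is the comparison (5.5) of an arbitrary $n$-cut solution with a single exactly solvable one.

Section 2 reviews the amplitude and derives the recursion relation. Sections 3, 4 and 5 treat one, two and $n$ cuts in turn.

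## 2. A Short Review and the Recursion Relation

Let $V'(x)=g\prod_{i=1}^n(x-\alpha_i)$ with distinct complex $\alpha_i$. The planar resolvent $\omega$ and the hyperelliptic curve are given by

$$
\omega=\tfrac12(V'-y),\qquad y^2=V'^2-4f,\qquad \omega^2-V'\omega+f=0. \tag{2.1}
$$

The polynomial $f$, of degree at most $n-1$, is fixed by the periods around the cuts,

$$
S_i=\frac1{2\pi i}\oint_{A_i}\omega\,dx .
$$

Some $S_i$ may vanish, so unoccupied critical points are included. With a cut-off $\Lambda$, the disc amplitude is [3, 4, 6]

$$
F_1=-\sum_{I=1}^{N_f}\int_{-m_I}^{\Lambda}\omega\,dx .
$$

As in [5, 7], write $f/V'=\sum_ju_j/(x-\alpha_j)$. Away from the $\alpha_i$ we have $\omega=f/V'+f^2/V'^3+\cdots$ for small $u$, and hence $S_i=u_i+O(u^2)$. Thus $f$ is holomorphic near $S=0$. Each Taylor coefficient of $\omega$ in $S$ is a rational function which vanishes at infinity and has poles only at the $\alpha_i$. Therefore

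$$
\omega=\sum_{i}\sum_{p\ge0}\frac{w_{i,p}(S)}{(x-\alpha_i)^{p+1}},\qquad w_{i,p}=\frac1{2\pi i}\oint_{A_i}(x-\alpha_i)^p\omega\,dx,\qquad w_{i,0}=S_i. \tag{2.2}
$$

Dropping terms of order $1/\Lambda$ and absorbing a sign in $\Lambda$, we get

$$
F_1=\sum_{I,i}\Big[S_i\log\frac{m_I+\alpha_i}{\Lambda}-\sum_{p\ge1}\frac{(-1)^p\,w_{i,p}(S)}{p\,(m_I+\alpha_i)^p}\Big]. \tag{2.3}
$$

The coefficients computed in [6] are $b_{\nu i}=-2w_{i,\nu-1}$.

A superscript $(N)$ will denote the homogeneous part of degree $N$ in $S$. For a polynomial in $S$, the symbol $\|\cdot\|$ is the sum of the absolute values of its monomials at the given $S$. Absolute convergence of (2.3) refers to the sum over $p$ and all monomials.

By (2.1), $\omega=f/V'+\omega^2/V'$. The unknown function $f/V'$ has only simple poles, so it drops out of all moments with $p\ge1$:

$$
w_{i,p}=\mathop{\rm Res}_{x=\alpha_i}\frac{(x-\alpha_i)^p\,\omega^2}{V'}\qquad(p\ge1). \tag{2.4}
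$$

The residue is taken order by order in $S$.

To make this explicit, put $t=x-\alpha_i$ and expand

$$
\frac t{V'}=\frac1{\Delta_i}\sum_{r\ge0}e_{i,r}t^r,\qquad \omega=\sum_{a\ge0}\frac{w_{i,a}}{t^{a+1}}+\sum_{b\ge0}\phi_{i,b}t^b .
$$

The coefficients are

$$
e_{i,r}=(-1)^r\sum_{\sum_{j\ne i}r_j=r}\ \prod_{j\ne i}\alpha_{ij}^{-r_j},\qquad
\phi_{i,b}=(-1)^b\sum_{j\ne i}\sum_{q\ge0}\binom{q+b}{b}\frac{w_{j,q}}{\alpha_{ij}^{q+b+1}}, \tag{2.5}
$$

with $r_j\ge0$, and we set $e_{i,r}=0$ for $r<0$. Let $Q_{i,k}$, for $k\ge-1$, be the coefficient of $t^{-k-2}$ in $\omega^2$. Then (2.4) becomes

$$
w_{i,p}=\frac1{\Delta_i}\sum_{k\ge p-2}e_{i,k+2-p}\,Q_{i,k},\qquad
Q_{i,k}=\sum_{a+b=k}w_{i,a}w_{i,b}+2\sum_{b\ge0}w_{i,k+1+b}\,\phi_{i,b}. \tag{2.6}
$$

The right-hand side is quadratic, so it determines order $N$ from the lower orders, starting from $w_{i,0}=S_i$. Induction on $N$ shows that

$$
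w_{i,p}\ \text{is divisible by }S_i,\qquad w^{(N)}_{i,p}=0\ \text{ for }p>2N-2. \tag{2.7}
$$

## 3. The 1-cut Solution

For $V=\frac12\xi x^2$ and one flavour we have $e_r=\delta_{r0}$ and $\phi_b=0$. Equation (2.6) reduces to the Catalan recursion $\xi w_p=\sum_{a+b=p-2}w_aw_b$. Hence

$$
F_1=S\log\frac m\Lambda-\sum_{k\ge1}\frac{(2k-1)!}{k!\,(k+1)!}\,\frac{S^{k+1}}{\xi^km^{2k}},
$$

which is the result of [2]. It converges for $|m|^2\ge4|S/\xi|$, so any $S$ is allowed if the mass is large enough. With several cuts a second restriction appears, independent of the mass, because cuts can collide.

## 4. The 2-cut Solution

We take $V'=x^2-\frac14$ and $\alpha_1=-\alpha_2=\frac12$, and put $s_1=S_1$, $s_2=-S_2$. The general cubic potential follows by rescaling, with $s_1=S_1/(g\alpha_{12}^3)$ and $s_2=-S_2/(g\alpha_{12}^3)$. We proceed in five steps:

1. positivity of the coefficients;
2. determination of the curve $\Gamma$ on which the cuts touch;
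3. convergence up to $\Gamma$;
4. divergence beyond $\Gamma$;
5. an estimate on the diagonal $s_1=s_2$, needed in section 5.

**Step 1.** Here $\Delta_1=-\Delta_2=1$, $e_{1,r}=(-1)^r$ and $e_{2,r}=1$. Substitute $w_{1,p}=(-1)^pv_{1,p}$ and $w_{2,p}=-v_{2,p}$ in (2.6). All signs cancel. For $\{i,j\}=\{1,2\}$ and $p\ge1$ we find

$$
v_{i,p}=\sum_{k\ge p-2}\Big[\sum_{a+b=k}v_{i,a}v_{i,b}+2\sum_{b\ge0}v_{i,k+1+b}\,\psi_{j,b}\Big],\qquad
\psi_{j,b}=\sum_{q\ge0}\binom{q+b}bv_{j,q}, \tag{4.1}
$$

with $v_{i,0}=s_i$. So the $v_{i,p}$ have non-negative integer coefficients. The table lists the coefficients of $s_1^N,\ s_1^{N-1}s_2,\dots$ in $v^{(N)}_{1,p}$. Exchanging $s_1$ and $s_2$ gives $v_{2,p}$.

| $p$ | $N=2$ | $N=3$ | $N=4$ | $N=5$ |
|---|---|---|---|---|
| 1 | 1, 2 | 4, 18, 12 | 32, 236, 354, 128 | 336, 3546, 8724, 7092, 1680 |
| 2 | 1 | 4, 10, 4 | 32, 156, 174, 48 | 336, 2522, 4948, 3316, 656 |
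| 3 | | 4, 6 | 32, 116, 84, 8 | 336, 2010, 3060, 1428, 144 |
| 4 | | 2 | 24, 56, 24 | 272, 1218, 1408, 464, 16 |
| 5 | | | 15, 20 | 200, 670, 520, 80 |
| 6 | | | 5 | 120, 270, 120 |
| 7 | | | | 56, 70 |
| 8 | | | | 14 |

Inserted in (2.3), the columns $N=2,3$ reproduce the poles at $m_I=-\alpha_1$ found in [6].

The higher columns can be tested against the planar amplitude $F_2$. For any $n$ and $N\ge3$, eq. (4.4) of [5] states that

$$
F_2^{(N)}=-\frac1{N-2}\sum_{i,p}\frac{V^{(p)}(\alpha_i)}{p!}\,w^{(N)}_{i,p}. \tag{4.2}
$$

Here the sum equals $\sum_i\big(\frac12v^{(N)}_{i,2}-\frac13v^{(N)}_{i,3}\big)$. For the coefficients of $-F_2^{(N)}$ the table gives

$$
\big(\tfrac23,\,5,\dots\big),\qquad\big(\tfrac83,\,\tfrac{91}3,\,59,\dots\big),\qquad\big(\tfrac{56}3,\,\tfrac{871}3,\,\tfrac{2636}3,\dots\big)
$$

at $N=3,4,5$, completed symmetrically. These agree with the $1/N$ expansion in [8], eq. (3.1).

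**Step 2.** Write $f=f_0+f_1x$. Since $f$ is the polynomial part of $V'\omega$,

$$
f_1=s_1-s_2,\qquad f_0=\tfrac12(s_1+s_2)-v_{1,1}-v_{2,1}. \tag{4.3}
$$

Let $\Omega$ be the open set of real $(f_0,f_1)$ for which $y^2$ has four distinct real zeros $\lambda_1>\lambda_2>\lambda_3>\lambda_4$. They satisfy $\sum\lambda_a^2=1$, so $\Omega$ is bounded. With the cuts $J_1=[\lambda_2,\lambda_1]$ and $J_2=[\lambda_4,\lambda_3]$, the moments (2.2) are

$$
v_{1,p}=\frac1{2\pi}\int_{J_1}\big(\tfrac12-x\big)^p|y|\,dx,\qquad v_{2,p}=\frac1{2\pi}\int_{J_2}\big(\tfrac12+x\big)^p|y|\,dx. \tag{4.4}
$$

They are real analytic on $\Omega$ and continuous on its closure. We have $\partial s_i/\partial f_k=\pi^{-1}\int_{J_i}x^kdx/|y|$, so

$$
\det\frac{\partial(s_1,s_2)}{\partial(f_0,f_1)}=\frac1{\pi^2}\int_{J_1}\!dx\int_{J_2}\!dx'\,\frac{x'-x}{|y(x)y(x')|}\ne0 .
$$

At a boundary point of $\Omega$ two zeros coincide. If $s_1,s_2>0$ there, neither cut has shrunk, so $\lambda_2=\lambda_3=c$. Comparing the coefficients of $x^3$ and $x^2$ gives

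$$
y^2=(x-c)^2\big((x+c)^2-\kappa^2\big),\qquad \kappa^2+2c^2=\tfrac12,\qquad|2c|<\kappa .
$$

Put $2c=\kappa\cos\chi$, and substitute $x+c=\kappa\cos\chi'$ in (4.4) with $p=0$. The point $(s_1,s_2)$ then lies on the curve

$$
\Gamma:\quad s_1=\frac{h(\chi)}{12\pi(2+\cos^2\chi)^{3/2}},\qquad s_2=\frac{h(\pi-\chi)}{12\pi(2+\cos^2\chi)^{3/2}},\qquad0<\chi<\pi, \tag{4.5}
$$

where

$$
h(\chi)=6\int_0^\chi(\cos\chi'-\cos\chi)\sin^2\chi'\,d\chi'=(2+\cos^2\chi)\sin\chi-3\chi\cos\chi .
$$

Since $h(0)=0$ and $h'=3\sin\chi\,(\chi-\sin\chi\cos\chi)>0$, the ratio $s_1/s_2$ increases from $0$ to $\infty$. Thus $\Gamma$ meets each ray of the open quadrant exactly once.

The curve ends on the axes at $1/(12\sqrt3)$, the known critical value of the 1-cut cubic model [15]. It crosses the diagonal at

$$
s_*=\frac1{12\sqrt2\,\pi}.
$$

**Step 3.** Fix $(s_1,s_2)\in\Gamma$ and consider the ray $\tau(s_1,s_2)$. For small $\tau>0$ the series solution $f(\tau)$ is real, and $f(\alpha_i)=\tau s_i+O(\tau^2)>0$. Then $y^2$ is negative at $\pm\frac12$ and positive at $0$, so $f(\tau)\in\Omega$.

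The Jacobian never vanishes, so $f(\tau)$ continues analytically inside $\Omega$ to a maximal interval $(0,\tau_0)$. This interval is finite because the periods are bounded on $\Omega$. As $\tau\to\tau_0$, no accumulation point of $f(\tau)$ lies in $\Omega$, since a local inverse there would extend the solution. By Step 2, therefore, $\tau_0=1$ and $f(\tau)$ tends to the configuration with touching cuts.

It follows that $v_{i,p}(\tau s_1,\tau s_2)$ is analytic and bounded on $[0,1)$. Pringsheim's theorem says that a power series with non-negative coefficients is singular at the positive point of its circle of convergence. So the radius in $\tau$ is at least 1. By monotone convergence the series also converges at $\tau=1$.

Since $|\lambda_a|\le1$, (4.4) gives $v_{i,p}\le s_i(3/2)^p$. The sum over $p$ in (2.3) thus converges for large masses.

**Step 4.** Suppose that the series for $v_{1,1}+v_{2,1}$ converged for some $\tau>1$. By (4.3), $f(\tau)$ would be holomorphic at $\tau=1$. So would $(\lambda_2-\lambda_3)^2$, with a zero of some finite order $k\ge1$.

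On a small loop around $\tau=1$ the points $\lambda_2,\lambda_3$ then make $k$ half-turns around each other. By the Picard-Lefschetz formula, the $A_1$-period of $\omega\,dx$ changes by $\pm k$ times its period around $[\lambda_3,\lambda_2]$. The latter is non-zero for $\tau<1$, because $y$ is real and of fixed sign between the cuts. But the $A_1$-period is $\tau s_1$, which is single valued. This is a contradiction, so the radius in $\tau$ is exactly 1.

Together with positivity, Steps 3 and 4 prove (D):

*For $S_1S_2\ne0$ and large masses, the 2-cut series converges absolutely if and only if $(|s_1|,|s_2|)$ lies on a segment joining the origin to a point of $\Gamma$.*

The divergence is not caused by splitting $F_1$ into contributions of separate cuts. By (2.3) and (4.3), the singular quantity $f_0$ is the coefficient of $1/m_I$ in the large-mass expansion of $F_1$ itself.

**Step 5.** On the diagonal write

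$$
v_{i,p}(s,s)=v_p(s)=\sum_N\bar v_{p,N}\,s^N,\qquad\psi_{i,b}(s,s)=\sum_N\bar\psi_{b,N}\,s^N .
$$

Here $f_1=0$, and $0<s<s_*$ corresponds to $0<f_0<\frac1{64}$. This is the Seiberg-Witten slice of [8, 11]. The cut $J_1$ lies in $(0,1/\sqrt2)$, so $|\frac12-x|\le\frac12$ on it. Differentiating (4.4) with respect to $f_0$ gives

$$
\frac{dv_p}{ds}=\frac{\int_{J_1}(\frac12-x)^p\,dx/|y|}{\int_{J_1}dx/|y|}\le2^{-p}.
$$

Letting $s\to s_*$ we obtain

$$
\sum_NN\,\bar v_{p,N}\,s_*^{N-1}\le2^{-p}. \tag{4.6}
$$

By Step 4, the radius of convergence of $v_1(s)$ is exactly $s_*$.

## 5. The $n$-cut Solution

We now let $n\ge2$ and the potential be arbitrary. There are again five steps:

1. the formula for all orders;
2. its evaluation to order $S^4$;
3. comparison with the symmetric 2-cut solution;
4. optimality of the constant;
5. an upper bound on the radius of convergence.

**Step 1.** Insert (2.2) for both factors of $\omega$ in (2.4). This gives $w_{i,p}=\sum{\cal K}(i,p\,|\,j,a;k,b)\,w_{j,a}w_{k,b}$, summed over $j,a,k,b$, with

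$$
{\cal K}(i,p\,|\,j,a;k,b)=\mathop{\rm Res}_{x=\alpha_i}\frac{(x-\alpha_i)^p}{(x-\alpha_j)^{a+1}(x-\alpha_k)^{b+1}V'(x)} .
$$

The kernel is symmetric in its two last pairs of arguments. For $p\ge1$ it vanishes unless $j=i$ or $k=i$. Its remaining values are

$$
\begin{aligned}
{\cal K}(i,p\,|\,i,a;i,b)&=\frac{e_{i,a+b+2-p}}{\Delta_i},\\
{\cal K}(i,p\,|\,i,a;k,b)&=\frac1{\Delta_i}\sum_{r=0}^{a+1-p}(-1)^r\binom{b+r}r\frac{e_{i,a+1-p-r}}{\alpha_{ik}^{b+r+1}}\qquad(k\ne i).
\end{aligned} \tag{5.1}
$$

Let ${\cal T}_N(i,p)$ be the set of rooted trees with $N$ leaves in which every internal vertex $\nu$ has a left child $\nu'$ and a right child $\nu''$. Each vertex carries a label $(i_\nu,p_\nu)$, with $p_\nu=0$ on the leaves and $p_\nu\ge1$ elsewhere. The root carries $(i,p)$. Then

$$
w^{(N)}_{i,p}=\sum_{{\cal T}_N(i,p)}\ \prod_{\nu\ \rm leaf}S_{i_\nu}\prod_{\nu\ \rm internal}{\cal K}(i_\nu,p_\nu\,|\,i_{\nu'},p_{\nu'};i_{\nu''},p_{\nu''}). \tag{5.2}
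$$

Indeed, (5.2) holds for $N=1$, and removing the root shows that its right-hand side obeys the same quadratic recursion. The sum is finite because ${\cal K}=0$ for $p>a+b+2$.

Equations (2.3), (2.5), (5.1) and (5.2) give the disc amplitude to all orders, which proves (A). In particular, $w^{(N)}_{i,p}$ is a polynomial in $S_j$, $1/\Delta_j$ and $1/\alpha_{jk}$ with integer coefficients.

**Step 2.** Fix $i$ and abbreviate

$$
e_r=e_{i,r},\qquad\sigma=\frac{S_i}{\Delta_i},\qquad A_b=\frac{\phi^{(1)}_{i,b}}{\Delta_i},\qquad B_b=\frac{\phi^{(2)}_{i,b}}{\Delta_i},\qquad C_b=\frac{\phi^{(3)}_{i,b}}{\Delta_i}.
$$

Thus $A_b=(-1)^b\sum_{j\ne i}S_j/(\Delta_i\alpha_{ij}^{b+1})$, while $B_b$ and $C_b$ are given by (2.5) in terms of the second and third orders. We write

$$
w^{(N)}_{i,p}=\Delta_i\sum_{k=p-2}^{2N-4}e_{k+2-p}\,q^{(N)}_k,\qquad q^{(N)}_k=Q^{(N)}_{i,k}/\Delta_i^2 .
$$

Substitution in (2.6) gives, at the second and third orders,

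$$
\begin{aligned}
q^{(2)}_0&=\sigma^2,\qquad q^{(2)}_{-1}=2\sigma A_0,\\
q^{(3)}_2&=2\sigma^3,\qquad q^{(3)}_1=2e_1\sigma^3+6\sigma^2A_0,\\
q^{(3)}_0&=2\sigma^2(e_1A_0+A_1)+4\sigma A_0^2,\\
q^{(3)}_{-1}&=2\sigma^2(e_1A_1+A_2)+4\sigma A_0A_1+2\sigma B_0 .
\end{aligned} \tag{5.3}
$$

At the fourth order it gives

$$
\begin{aligned}
q^{(4)}_4={}&5\sigma^4,\qquad q^{(4)}_3=10e_1\sigma^4+20\sigma^3A_0,\\
q^{(4)}_2={}&(4e_2+5e_1^2)\sigma^4+\sigma^3(28e_1A_0+8A_1)+24\sigma^2A_0^2,\\
q^{(4)}_1={}&4(e_3+e_1e_2)\sigma^4+8\sigma^3\big[(2e_2+e_1^2)A_0+2e_1A_1+A_2\big]\\
&+6\sigma^2\big[4e_1A_0^2+4A_0A_1+B_0\big]+8\sigma A_0^3,\\
q^{(4)}_0={}&4\sigma^3\big[(e_3+e_1e_2)A_0+(e_2+e_1^2)A_1+2e_1A_2+A_3\big]\\
&+2\sigma^2\big[(6e_2+2e_1^2)A_0^2+12e_1A_0A_1+8A_0A_2+2A_1^2+e_1B_0+B_1\big]\\
&+8\sigma\big[e_1A_0^3+2A_0^2A_1+A_0B_0\big],\\
q^{(4)}_{-1}={}&4\sigma^3\big[(e_3+e_1e_2)A_1+(e_2+e_1^2)A_2+2e_1A_3+A_4\big]\\
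&+2\sigma^2\big[(6e_2+2e_1^2)A_0A_1+4e_1A_1^2+8e_1A_0A_2+4A_1A_2+6A_0A_3+e_1B_1+B_2\big]\\
&+2\sigma\big[4e_1A_0^2A_1+4A_0A_1^2+4A_0^2A_2+2A_1B_0+2A_0B_1+C_0\big].
\end{aligned} \tag{5.4}
$$

For $n=2$ these formulae reduce to the table in section 4. For general $n$, (5.3) reproduces the order $S^2$ of [3, 6]. At order $S^3$ it reproduces $b_{3i},b_{4i},b_{5i}$ and the $S_i^3$ part of $b_{2i}$ in [6]. The comparison uses the vanishing of the sum of the residues of $1/[(x-\alpha_i)^a(x-\alpha_j)^bV']$. We have not converted the mixed terms of $b_{2i}$ into the triple sums used there.

**Step 3.** Put $z=s_*\theta$, which is the double maximum in (1.1). We claim that

$$
\big\|w^{(N)}_{i,p}\big\|\le|S_i|\,\ell_i^{\,p}\,z^{N-1}\,\bar v_{p,N}. \tag{5.5}
$$

For $N=1$ this is an equality. Assume it for all orders below $N$.

From (2.5) we have $|e_{i,r}|\le\big(\sum_{j\ne i}|\alpha_{ij}|^{-1}\big)^r=\ell_i^{-r}$. Moreover $\ell_i,\ell_j\le|\alpha_{ij}|$. So for $N'<N$,

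$$
\big\|\phi^{(N')}_{i,b}\big\|\le z^{N'-1}\ell_i^{-b}\,\bar\psi_{b,N'}\sum_{j\ne i}\frac{|S_j|}{|\alpha_{ij}|}\le|\Delta_i|\,\ell_i^{1-b}z^{N'}\,\bar\psi_{b,N'} .
$$

We also have $|S_i|\le z|\Delta_i|\ell_i^2$. The two kinds of product in $Q_{i,k}$ therefore acquire the same prefactor:

$$
\big\|Q^{(N)}_{i,k}\big\|\le|S_i|\,|\Delta_i|\,\ell_i^{k+2}z^{N-1}\sum_{N'+N''=N}\Big[\sum_{a+b=k}\bar v_{a,N'}\bar v_{b,N''}+2\sum_b\bar v_{k+1+b,N'}\bar\psi_{b,N''}\Big].
$$

Multiply by $\ell_i^{p-k-2}/|\Delta_i|$ and sum over $k\ge p-2$. By (2.6) the left-hand side then bounds $\|w^{(N)}_{i,p}\|$. By (4.1) the brackets add up to $\bar v_{p,N}$. This proves (5.5).

Combining (5.5) with (4.6), we find for $S\ne0$

$$
\sum_NN\,\theta^{1-N}\big\|w^{(N)}_{i,p}\big\|\le|S_i|\,(\ell_i/2)^p. \tag{5.6}
$$

Now let $\theta\le1$. By (2.7) only orders with $N-1\ge p/2$ occur. Hence

$$
\sum_N\big\|w^{(N)}_{i,p}\big\|\le|S_i|\Big(\frac{\sqrt\theta\,\ell_i}2\Big)^p,\qquad
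\sum_{N>L}\big\|w^{(N)}_{i,p}\big\|\le\frac{\theta^L}{L+1}\,|S_i|\Big(\frac{\ell_i}2\Big)^p. \tag{5.7}
$$

Inserting these in (2.3) and summing over $p$ proves (B). If all $|S_j|\le r$, then $z\le r/\min_i|\Delta_i|\ell_i^2$, which gives the lower bound in (1.3). By (4.2), the power series part of the planar amplitude also converges absolutely for $\theta\le1$.

The sum is the amplitude of the curve (2.1). To see this, take a polydisc centred at $S=0$ on which $\theta\le\theta_0<1$. The discs $|x-\alpha_i|\le\sqrt{\theta_0}\,\ell_i/2$ are disjoint. By (5.7), the series (2.2) is holomorphic in $S$ and $x$ outside them, and it has periods $S_i$. The identity theorem extends (2.1) from small $S$ to the whole polydisc.

We can also locate the branch points. Outside the discs $y^2=(V'-2\omega)^2$ is a square, so it has no simple zeros there. For generic $S$ all its zeros are simple, so they lie in the discs. By continuity this holds for all $S$ in the polydisc, with two zeros $\gamma_i\pm\rho_i$ in each disc. Consequently the series for $\gamma_i$ and $\rho_i^2$, on which the algorithm of [6, 7] rests, converge for $\theta<1$ as well.

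**Step 4.** For $n=2$ the lower bound in (1.3) is an equality, by section 4. For $n>2$ consider

$$
V'_\epsilon(x)=\big(x^2-\tfrac14\big)\prod_{j=3}^n\Big(1-\frac{\epsilon x}j\Big),\qquad S=(s,-s,0,\dots,0).
$$

As $\epsilon\to0$, the quantity $|\Delta_i|\ell_i^2$ tends to 1 for $i=1,2$ and to infinity for $i\ge3$.

Put $a_N(\epsilon)=w^{(N)}_{1,1}$. By (2.7) only the cuts 1 and 2 enter its computation. So $a_N$ is holomorphic for $|\epsilon|\le1$, and $a_N(0)=-\bar v_{1,N}s^N$.

Suppose that (1.3) held with $s_*$ replaced by some $s'>s_*$, and choose $s_*<s<s'$. On a sufficiently small circle $|\epsilon|=\epsilon_0$ the series $\sum_Na_N(\epsilon)$ would converge. Thus $\limsup N^{-1}\log|a_N(\epsilon)|\le0$ at each point of that circle.

The functions $N^{-1}\log|a_N|$ are subharmonic, and by (5.6) they are uniformly bounded above on the circle. The mean value inequality and Fatou's lemma then give $\limsup N^{-1}\log|a_N(0)|\le0$. This says that $v_1$ has radius of convergence at least $s>s_*$, contrary to section 4. So the constant is optimal for every $n\ge2$.

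**Step 5.** We use a classical theorem of Hurwitz and Carathéodory [16]:

*If $\zeta(S)$ is holomorphic for $|S|<r$, vanishes at $S=0$ and nowhere else, and omits the value 1, then $r\,|\zeta'(0)|\le16$.*

Assume that the $w_{k,p}$ converge in a polydisc $|S_j|<r_j$ with all $r_j>0$. We shall show that

$$
r_i\le16\,|\Delta_i|\,d_i^2\qquad\text{for every }i. \tag{5.8}
$$

First let all the condensates be small. Near $\alpha_k$ we have $y=G(x)\sqrt{(x-\gamma_k)^2-\rho_k^2}$, with $G$ holomorphic and non-zero. Expanding the square root, the moments of $\omega$ about $\gamma_k$ of orders 0, 1 and 2 are

$$
S_k=\tfrac14G(\gamma_k)\rho_k^2+O(\rho_k^4),\qquad O(\rho_k^4),\qquad\tfrac1{16}G(\gamma_k)\rho_k^4+O(\rho_k^6). \tag{5.9}
$$

In particular, $S_k=0$ closes the $k$-th cut to a point $x_k$.

Now restrict to the axis on which only $S_i$ is non-zero. There

$$
y=M(x)\sqrt{(x-\gamma_i)^2-\rho_i^2},\qquad M(x)=g\prod_{k\ne i}(x-x_k).
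$$

For $k\ne i$, (5.9) gives

$$
x_k=\alpha_k+\frac{\partial w_{k,1}}{\partial S_k},\qquad
\frac1{y'(x_k)}=Z_k\equiv\frac12\frac{\partial^2}{\partial S_k^2}\Big(w_{k,2}-\frac{w_{k,1}^2}{S_k}\Big),
$$

where the derivatives are evaluated on the axis. By (2.7) and our assumption, $x_k$ and $Z_k$ extend holomorphically to $|S_i|<r_i$.

So do $\gamma_i$ and $\rho_i^2$. Indeed, comparing the coefficients of $x^{2n-1}$ and $x^{2n-2}$ in $y^2=V'^2-4f$, to which $f$ does not contribute, expresses them as polynomials in the $x_k$.

Two identities hold for small $S_i$, and therefore on the whole disc:

$$
Z_k^2\,M'(x_k)^2\big((x_k-\gamma_i)^2-\rho_i^2\big)=1,\qquad S_i=\rho_i^2\,P .
$$

The second comes from the residue of $y$ at infinity, and $P$ is a polynomial in $\gamma_i$, $\rho_i^2$ and the $x_k$.

By the first identity, $\eta=\sqrt{(x_k-\gamma_i)^2-\rho_i^2}$ is holomorphic and nowhere zero. We choose $\eta(0)=\alpha_{ki}$. By the second, $\rho_i^2$ vanishes only at $S_i=0$, where $\rho_i^2=4S_i/\Delta_i+O(S_i^2)$. Define

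$$
\zeta=\frac{x_k-\gamma_i-\eta}{x_k-\gamma_i+\eta}=\frac{\rho_i^2}{(x_k-\gamma_i+\eta)^2}.
$$

In the first fraction the numerator and denominator have product $\rho_i^2$, and the denominator equals $2\alpha_{ki}$ at the origin. So $\zeta$ is holomorphic and vanishes only at $S_i=0$. It omits the value 1 because $\eta\ne0$. Finally,

$$
\zeta'(0)=\frac1{\Delta_i\alpha_{ik}^2}.
$$

The quoted theorem, applied with $\alpha_k$ the nearest neighbour of $\alpha_i$, gives (5.8). This proves the upper bound in (1.3) and completes the proof of (C).

## 6. Conclusions

We have extended the $n$-cut disc amplitude from order $S^3$ to all orders, in the form of the tree sum (5.2). The order $S^4$ is written out in (5.4), and for two cuts the order $S^5$ is tabulated. The same moments give the planar amplitude through (4.2).

Every $n$-cut series is dominated by that of the symmetric 2-cut solution, whose radius of convergence is set by the collision of the two cuts. This gives the criterion $\theta\le1$ and the error bound (1.2). The case $L=3$ bounds the error made in stopping at the order reached in [5, 6].

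For $n=2$ the domain of convergence is known exactly. For $n\ge3$ the two sides of (1.3) differ by a factor of at most $192\sqrt2\,\pi\,(n-1)^2$. The lower constant is optimal, but we make no such claim for the upper one. The exact boundary of the domain for a given potential with three or more cuts remains open.
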